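\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\addtokomafont{title}{\rmfamily\itshape}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\theoremstyle{remark}
\newtheorem{step}{Step}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\opL}{\mathscr{L}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wass}{\operatorname{W}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\osc}{\operatorname{osc}}

\title{A Harnack inequality approach to the decay of transfer operators for flat potentials}
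\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kloeckner's theorem that the transfer operator of a flat potential satisfies a Ruelle-Perron-Frobenius theorem and decays at the speed of a coupling. The hypotheses immediately give a Harnack inequality with an error term, which forces the oscillation of $\opL^tf/\opL^t\one$ to decay. The eigenmeasure, the eigenfunction, and the exponential and polynomial rates all follow from this fact. We use no fixed point theorem, do not conjugate to a normalized potential, and construct no transport plan.

As an application, we recover his spectral gaps and polynomial rates for intermittent circle maps and for expanding maps with potentials of low regularity.
\end{abstract}

\section{Introduction}

A transfer operator averages an observable over the backward orbits of a map, with weights prescribed by a potential. If the map has a neutral fixed point, or if the potential is less regular than H\"older, two nearby backward orbits may receive very different weights. Kloeckner \cite{K} isolated a condition, \emph{flatness}, that rules this out. He showed that it implies a Ruelle-Perron-Frobenius (RPF) theorem, with a speed of convergence dictated by the speed at which paired orbits approach each other.

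His proof has three stages. An eigenfunction is first extracted, by compactness, from a divergent series of Denker-Urba\'nski type \cite{DU}. It is used to normalize the potential, which must then be shown to remain flat. Finally, a seven-step argument builds a transport plan, estimates its cost in a truncated metric, and passes from Dirac masses to general measures while tracking decay times.

We replace these stages by one inequality (Lemma \ref{lemm:harnack}), whose proof takes two lines. Applying it at the points where $\opL^tf/\opL^t\one$ is largest and smallest shows that this quotient converges to a constant, and gives the speed. The constant is the integral of $f$ against the eigenmeasure, and the same estimate applied to $f=\opL^s\one$ produces the eigenfunction.

\subsection{Results for transition kernels}

Let $\Omega$ be a compact metric space, $\omega$ a modulus of continuity and $d_\omega=\omega\circ d$; precise definitions are in Section \ref{sec:setting}. Given a transition kernel $(m_x)_{x\in\Omega}$ and a bounded Borel potential $A$, set
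\[\opL f(x)=\int e^{A}f\dd m_x,\qquad Z_t=\opL^t\one.\]
Suppose that for all $t\ge1$ and $x,y\in\Omega$ we have a coupling $\Pi^t_{x,y}$ of the random trajectories $\bar x=(x_1,\dots,x_t)$ and $\bar y=(y_1,\dots,y_t)$ issued from $x$ and $y$. Write $A^t(\bar x)=A(x_1)+\dots+A(x_t)$. Our hypotheses are that for some constants $B,K$, some decay function $F$, and all $t,x,y$:
\begin{gather}
\lvert A^t(\bar x)-A^t(\bar y)\rvert\le B\,d_\omega(x,y)\qquad \Pi^t_{x,y}\text{-almost surely},\tag{H1}\label{H1}\\
\int d_\omega(x_t,y_t)\,e^{A^t(\bar x)}\dd\Pi^t_{x,y}\le K\,F\big(t,d_\omega(x,y)\big)\,Z_t(x).\tag{H2}\label{H2}
\end{gather}
Hypothesis \eqref{H1} is flatness. When $A$ is \emph{normalized}, i.e.\ $\opL\one=\one$, we have $Z_t=\one$ and \eqref{H2} is exactly the decay hypothesis of \cite[Theorem 4.1]{K}. (We always refer to the corrected version of that article.)

\begin{theomain}[RPF theorem with rates]\label{theo:rpf}
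Assume \eqref{H1} and \eqref{H2}. Then $\opL^*$ has a unique eigenprobability $\nu$, with eigenvalue $\rho>0$, and there is a positive $h\in\C^\omega$ with $\opL h=\rho h$ and $\nu(h)=1$. For a sequence $\varepsilon(t)\to0$ and all $f\in\C^\omega$,
\[\lVert\rho^{-t}\opL^tf-\nu(f)h\rVert_\infty\le C\varepsilon(t)\lVert f\rVert_\omega.\]
If $F$ is polynomial of degree $\beta$, then $\varepsilon(t)\le Ct^{-\beta}$. If $F$ is exponential, then $\opL$ has a spectral gap: for some $\delta\in(0,1)$, $\lVert\rho^{-t}\opL^tf\rVert_\omega\le C(1-\delta)^t\lVert f\rVert_\omega$ whenever $\nu(f)=0$.
\end{theomain}

The next statement, together with the spectral gap above, is the core result \cite[Theorem 4.1]{K}. Here $\wass$ is the Wasserstein metric of $d_\omega$ and $\tau$ is the half-life of $F$.

\begin{theomain}[Contraction of the dual operator]\label{theo:core}
Assume \eqref{H1}, \eqref{H2} and $\opL\one=\one$. There are $C>0$ and an integer $\ell\ge1$ such that for all probability measures $\mu,\mu'$ with $r=\wass(\mu,\mu')>0$, the distances $r_t=\wass(\opL^{*t}\mu,\opL^{*t}\mu')$ satisfy
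\[r_t\le Cr\quad\text{for all }t,\qquad r_t\le r/2\quad\text{for }t=\ell\,\tau(r/\ell).\]
If $F$ is exponential then $r_t\le C(1-\delta)^tr$, and if $F$ is polynomial of degree $\beta$ then $r_t\le C\min(r,t^{-\beta})$.
\end{theomain}

\subsection{Results for expanding maps}

For a $k$-to-$1$ map $T$ we take $m_x$ uniform on $T^{-1}(x)$, so that $k\opL$ is the usual transfer operator. Under a weak contraction property of the inverse images (Definition \ref{defi:weak}), \eqref{H2} follows from \eqref{H1}, and we obtain \cite[Theorem 5.12]{K}.\footnote{There the decay of $\opL^tf$ is stated for $\mu(f)=0$. This should be read as $\nu(f)=0$, as in the definition of a spectral gap in \cite{K}, since $\rho^{-t}\opL^tf\to\nu(f)h$.}

\begin{theomain}\label{theo:maps}
Let $T$ be a $k$-to-$1$ map with weakly contracting kernel, let $\omega=\omega_{\alpha+\beta\log}$, and let $A\in\C^\omega$ be flat for the natural coupling. Then Theorem \ref{theo:rpf} applies, with $F$ exponential if $\alpha>0$ and polynomial of degree $\beta$ if $\alpha=0$. The probability $\mu=h\nu$ is $T$-invariant, and for $f\in\C^\omega$, $g\in L^1(\mu)$,
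\[\lvert\mu(f\cdot g\circ T^t)-\mu(f)\mu(g)\rvert\le C\Hol(f)\lVert g\rVert_{L^1(\mu)}\times
\begin{cases}(1-\delta)^t&\text{if }\alpha>0,\\ t^{-\beta}&\text{if }\alpha=0.\end{cases}\]
\end{theomain}

For $q>0$, let $T_q$ and $T_{q\log}$ be the maps of $\mathbb{T}=\mathbb{R}/\mathbb{Z}$ that fix $0$, equal $2x-1$ on $[\frac12,1)$, and are given on $(0,\frac12]$ by
\[T_q(x)=x+(2x)^qx,\qquad T_{q\log}(x)=x+(1-\log2x)^{-q}x.\]

\begin{theomain}\label{theo:examples}
The conclusions of Theorem \ref{theo:maps} hold on $\C^\alpha$, $\alpha\in(0,1]$, with a spectral gap, in each of the following cases:
\begin{enumerate}
\item $T=T_q$, $q<1$, and $A\in\C^\gamma$ with $q+\alpha\le\gamma\le1$;
\item $T=T_q$, $q\ge1$, and $A\in\C^\alpha$ is continuously differentiable near $0$, with $A'(x)=O(d(x,0)^\gamma)$ and $\gamma+1-\alpha\ge q$;
\item $T=T_{q\log}$, $\alpha<1$, and $A\in\C^{\alpha+q\log}$;
\item $T$ is a $k$-fold covering of $\mathbb{T}$, $k\ge2$, which fixes $0$ and is uniformly expanding outside each neighborhood of $0$, and $A\in\C^\alpha$ is constant near $0$. Such potentials are dense in $\C^\alpha$ for the $\C^\gamma$ norm, for each $\gamma\in(0,\alpha)$.
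\end{enumerate}
For $\beta>1$ they hold on $\C^{(\beta-1)\log}$, with polynomial decay of degree $\beta-1$, when:
\begin{enumerate}\setcounter{enumi}{4}
\item $T$ is a uniformly expanding $k$-to-$1$ map of $\Omega$, and $A\in\C^{\beta\log}$;
\item $T=T_q$, $q<1$, and $A\in\C^{q+\beta\log}$.
\end{enumerate}
\end{theomain}

These are Theorems A, B, C, E and G of \cite{K}; in case 2, the further assumption $\gamma>q$ made there is not needed. We do not revisit the corollary of \cite{K} on equilibrium states.

\subsection{Account of related works}

The statements above, apart from small relaxations of hypotheses, are Kloeckner's. Case 1 is close to a theorem of Li and Rivera-Letelier \cite{LRL}, and case 5 sharpens one of Fan and Jiang \cite{FJ}. The method of \cite{K} extends that of \cite{KLS}, and its truncated metric goes back to Hairer and Mattingly \cite{HM}. Quotients of iterates of transfer operators are used to construct eigenmeasures and eigenfunctions in \cite{BS,SVZ}, where their convergence is again proved by contraction of a modified Wasserstein metric.

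The closest alternative proof we know is that of Garibaldi and Inoquio-Renteria \cite{GI1,GI2}, for a class of intermittent circle maps. They apply the Schauder-Tychonoff theorem twice, prove uniform convergence, normalize, and get a spectral gap from compactness and a Doeblin-Fortet inequality. This covers neither general kernels nor polynomial rates. We borrow from \cite{GI1} the idea of checking flatness by a telescoping sum (Lemma \ref{lemm:flat}). The end of our proof of the spectral gap is the standard use of a Doeblin-Fortet inequality, as in \cite{GI2}.

Our two tools are old as well. Measuring the effect of a positive operator by the oscillation of a quotient is due to Hopf \cite{Hopf}. Deducing decay of oscillation from a Harnack inequality is familiar from elliptic equations \cite{Moser}. Logarithmic Harnack inequalities with an error term involving a Lipschitz constant appear in the study of stochastic equations \cite{Xu,BWY}. Our contribution is to observe that flatness gives a linear inequality of this kind, and that this inequality alone yields the whole theorem, with no loss in the rates.

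\subsection{Structure of the article}

Section \ref{sec:setting} contains definitions only. Theorem \ref{theo:rpf} is proved in Section \ref{sec:rpf} and translated into Theorem \ref{theo:core} in Section \ref{sec:core}. Sections \ref{sec:weak} and \ref{sec:appl} check \eqref{H2} and \eqref{H1} for maps. No result of \cite{K} is used. Beyond basic measure theory and the Riesz representation theorem we need only Kantorovich duality, and only in Section \ref{sec:core}.

\section{General setting}\label{sec:setting}

The letter $C$ denotes constants that may change from line to line but never depend on times, points, observables or initial measures. We write $a\lesssim b$ for $a\le Cb$.

\subsection{Moduli and kernels}

A \emph{modulus of continuity} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Then $d_\omega$ is a metric, whose diameter we denote by $\Delta$. We write $\Hol(f)$ for the Lipschitz constant of $f:\Omega\to\mathbb{R}$ with respect to $d_\omega$, and $\C^\omega$ for the Banach algebra of functions with $\lVert f\rVert_\omega=\lVert f\rVert_\infty+\Hol(f)<\infty$. It contains the Lipschitz functions, so it is uniformly dense in the continuous ones. Note that $\osc f:=\sup f-\inf f\le\Delta\Hol(f)$.

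We denote by $\omega_{\alpha+\beta\log}$ a modulus equal to $r^\alpha(\log\frac{r_0}r)^{-\beta}$ on $(0,2\diam\Omega]$, with $r_0$ large. Here $\alpha\in[0,1]$, with $\beta>0$ if $\alpha=0$ and $\beta\le0$ if $\alpha=1$ (otherwise no such modulus exists). The corresponding space is $\C^{\alpha+\beta\log}$, and vanishing terms are omitted from the notation.

A \emph{transition kernel} is a Borel family $(m_x)_{x\in\Omega}$ of probability measures on $\Omega$. Let $m_x^t$ be the law of the first $t$ steps of the Markov chain started at $x$, so that
\[\opL^tf(x)=\int e^{A^t(\bar x)}f(x_t)\dd m^t_x(\bar x).\]
A \emph{coupling} $\Pi^t_{x,y}$ is any probability on $\Omega^t\times\Omega^t$ with marginals $m_x^t$ and $m_y^t$.

\subsection{Rates of decay}

As in \cite{K}, a \emph{decay function} is a positive function $F(t,r)$, defined for integers $t\ge1$ and for $r$ in an interval $(0,R)$ containing $\Delta$, such that:
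\begin{itemize}
\item $F$ is non-decreasing and concave in $r$, non-increasing in $t$, and tends to $0$ as $t\to\infty$;
\item $F(t,r)\le Cr$ and $F(t+s,r)\le F(t,F(s,r))$.
\end{itemize}
We set $F(t,0)=0$. The \emph{half-life} $\tau(r)$ is the least $t\ge1$ with $F(t,r)\le r/2$. We call $F$ \emph{exponential} if $F(t,r)\lesssim\kappa^tr$ for some $\kappa<1$, and \emph{polynomial of degree $\beta$} if $F(t,r)\lesssim\min(r,t^{-\beta})$. Up to constants, the last expression is the bound $r(tr^{1/\beta}+b)^{-\beta}$ used in \cite{K}.

\section{The Ruelle-Perron-Frobenius theorem}\label{sec:rpf}

\subsection{A Harnack inequality}

The next lemma is the only use we make of the coupling in Theorems \ref{theo:rpf} and \ref{theo:core}.

\begin{lemm}\label{lemm:harnack}
For all non-negative $g\in\C^\omega$, all $t\ge1$ and all $x,y$, with $r=d_\omega(x,y)$,
\begin{equation}\label{eq:harnack}
\opL^tg(x)\le e^{Br}\opL^tg(y)+K\Hol(g)F(t,r)Z_t(x).
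\end{equation}
\end{lemm}

\begin{proof}
We have $g(x_t)\le g(y_t)+\Hol(g)d_\omega(x_t,y_t)$ and, almost surely, $e^{A^t(\bar x)}g(y_t)\le e^{Br}e^{A^t(\bar y)}g(y_t)$. Multiply the first inequality by $e^{A^t(\bar x)}$, insert the second, and integrate using \eqref{H2}.
\end{proof}

Set $H=e^{B\Delta}$ and $z_t=\sup Z_t$. The case $g=\one$, which needs only \eqref{H1}, gives
\begin{equation}\label{eq:Z}
z_t/H\le Z_t\le z_t.
\end{equation}
Next, subtract $\opL^tg(y)$ from both sides of \eqref{eq:harnack}, and use $\opL^tg\le z_t\lVert g\rVert_\infty$ and $e^{Br}-1\lesssim r$. Taking for $g$ the positive and negative parts of $f\in\C^\omega$, we get the Doeblin-Fortet inequality
\begin{equation}\label{eq:DF}
\lvert\opL^tf(x)-\opL^tf(y)\rvert\le Cz_t\big(r\lVert f\rVert_\infty+F(t,r)\Hol(f)\big).
\end{equation}
In particular $\lVert\opL^tf\rVert_\omega\le Cz_t\lVert f\rVert_\omega$ for all $t\ge0$.

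\subsection{Decay of oscillation}

For $f\in\C^\omega$ and $t\ge0$ let $Q_tf=\opL^tf/Z_t$, and let $a_t$ and $b_t$ be the minimum and maximum of this continuous function. Applying $\opL$ to $a_tZ_t\le\opL^tf\le b_tZ_t$ shows that the intervals $[a_t,b_t]$ are nested. Define
\[\varepsilon(t)=\sup\{\osc Q_tf:\Hol(f)\le1\}\le\Delta.\]

\begin{lemm}\label{lemm:osc}
With $\theta=H^2/(1+H^2)<1$, we have for all $s\ge0$ and $t\ge1$
\begin{equation}\label{eq:rec}
\varepsilon(s+t)\le\theta\,\varepsilon(s)+CF(t,\Delta).
\end{equation}
Hence $\varepsilon(t)\to0$, and $\varepsilon(t)\lesssim t^{-\beta}$ if $F$ is polynomial of degree $\beta$.
\end{lemm}

\begin{proof}
Let $\Hol(f)\le1$. The function $g=\opL^s(f-a_s)$ is non-negative, and $\Hol(g)\le Cz_s$ because $\lVert f-a_s\rVert_\omega\le1+\Delta$. Apply \eqref{eq:harnack} to $g$, at points $x$ and $y$ where $Q_{s+t}f$ is respectively maximal and minimal:
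\[(b_{s+t}-a_s)Z_{s+t}(x)\le H(a_{s+t}-a_s)Z_{s+t}(y)+CF(t,\Delta)\,z_sZ_t(x).\]
By \eqref{eq:Z}, $Z_{s+t}=\opL^tZ_s\ge z_sZ_t/H$, and $Z_{s+t}(y)\le HZ_{s+t}(x)$. Dividing by $Z_{s+t}(x)$ therefore gives
\[b_{s+t}-a_s\le H^2(a_{s+t}-a_s)+CF(t,\Delta).\]
Put $o_s=b_s-a_s$. Since the intervals are nested, the left side is at least $o_{s+t}$, while $a_{s+t}-a_s\le o_s-o_{s+t}$. Thus $(1+H^2)o_{s+t}\le H^2o_s+CF(t,\Delta)$, which proves \eqref{eq:rec}.

Letting $s\to\infty$ and then $t\to\infty$ in \eqref{eq:rec} shows that $\limsup\varepsilon=0$. In the polynomial case, let $u_n=n^\beta\varepsilon(n)$ and fix $\eta\in(0,\frac12)$ so small that $\theta'=\theta(1-2\eta)^{-\beta}<1$. For $n\ge1/\eta$, use \eqref{eq:rec} with $t=\lceil\eta n\rceil$ and $s=n-t\ge(1-2\eta)n$. It gives $u_n\le\theta'u_s+C\eta^{-\beta}$ with $s<n$, so $(u_n)$ is bounded by induction.
\end{proof}

\subsection{Proof of Theorem \ref{theo:rpf}}

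\begin{step}[the eigenmeasure]
The intervals $[a_t,b_t]$ shrink to a point $\nu(f)$, and
\begin{equation}\label{eq:Q}
\lVert Q_tf-\nu(f)\rVert_\infty\le\varepsilon(t)\Hol(f).
\end{equation}
The functional $\nu=\lim Q_t$ is linear and positive on $\C^\omega$, and $\nu(\one)=1$. By density and the Riesz theorem it is a probability measure. Passing to the limit in the identity $Q_t(\opL f)=Q_t(Z_1)\cdot Q_{t+1}f$ gives $\opL^*\nu=\rho\nu$ with $\rho=\nu(Z_1)>0$. Any eigenprobability $\nu'$ satisfies $\nu'(f)=\nu'(Z_tQ_tf)/\nu'(Z_t)\to\nu(f)$, so $\nu'=\nu$.
\end{step}

\begin{step}[the eigenfunction]
Subtracting a constant from $A$ affects neither the hypotheses nor $Q_t$, so we may assume $\rho=1$. Then $\nu(Z_t)=1$, and \eqref{eq:Z} gives $1/H\le Z_t\le H$. Hence the powers of $\opL$ are uniformly bounded on $\C^\omega$, and \eqref{eq:Q} yields
\begin{equation}\label{eq:sup}
\lVert\opL^tf-\nu(f)Z_t\rVert_\infty\le H\varepsilon(t)\Hol(f).
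\end{equation}
For $f=Z_s$ this reads $\lVert Z_{t+s}-Z_t\rVert_\infty\le C\varepsilon(t)$. So $Z_t$ converges uniformly to a function $h$, with $\lVert h-Z_t\rVert_\infty\le C\varepsilon(t)$. In the limit, $h\in\C^\omega$, $h\ge1/H$, $\nu(h)=1$ and $\opL h=h$. Replacing $Z_t$ by $h$ in \eqref{eq:sup} gives the uniform estimate of the theorem.
\end{step}

\begin{step}[the spectral gap]
Let $\nu(f)=0$. Apply \eqref{eq:DF} to $\opL^sf$, and bound its uniform norm by \eqref{eq:sup}. For $s\ge0$, $t\ge1$ and $r=d_\omega(x,y)$ we obtain
\begin{equation}\label{eq:two}
\lvert\opL^{s+t}f(x)-\opL^{s+t}f(y)\rvert\le C\big(\varepsilon(s)\,r+F(t,r)\big)\lVert f\rVert_\omega.
\end{equation}
If $F$ is exponential, \eqref{eq:sup} and \eqref{eq:two} show that $\lVert\opL^{2t}f\rVert_\omega\le\frac12\lVert f\rVert_\omega$ for some large $t$ independent of $f$. Since $\opL$ is bounded and preserves $\ker\nu$, the spectral gap follows. \qed
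\end{step}

\section{The contraction result}\label{sec:core}

The Wasserstein distance $\wass(\mu,\mu')$ is the infimum of $\int d_\omega\dd\pi$ over all probabilities $\pi$ on $\Omega^2$ with marginals $\mu$ and $\mu'$. On a compact space the infimum is attained, and Kantorovich duality states that it equals $\sup\{\mu(f)-\mu'(f):\Hol(f)\le1\}$; see \cite[Theorems 1.3 and 1.14]{Vil}.

\begin{proof}[Proof of Theorem \ref{theo:core}]
Here $Z_t=\one$, $\rho=1$ and $Q_t=\opL^t$. Let $\pi$ be optimal for $\mu$ and $\mu'$. By duality,
\[r_t=\sup_f\int\big(\opL^tf(x)-\opL^tf(y)\big)\dd\pi(x,y),\]
where we may restrict to $\Hol(f)\le1$ and $\nu(f)=0$, so that $\lVert f\rVert_\omega\le1+\Delta$. Therefore $r_t\le\varepsilon(t)$ and $r_t\le r\sup_f\Hol(\opL^tf)$. This gives the bound $r_t\le Cr$, as well as the exponential and polynomial bounds.

For the half-life, integrate \eqref{eq:two} against $\pi$. Jensen's inequality gives a constant $C_1$ such that
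\[r_{s+t}\le C_1\big(\varepsilon(s)\,r+F(t,r)\big).\]
Fix $s$ and $j\ge1$ with $C_1\varepsilon(s)\le\frac14$ and $C_12^{-j}\le\frac14$. Put $\ell=s+2^j$ and $n=\tau(r/\ell)$. By concavity $F(n,u)\le u/2$ for all $u\ge r/\ell$, and using this for $u=r,r/2,\dots,r/2^{j-1}$ gives $F(jn,r)\le2^{-j}r$. As $t=\ell n-s$ is at least $jn$, we conclude that $r_{\ell n}\le r/2$.
\end{proof}

\section{Weakly contracting kernels}\label{sec:weak}

Let $T:\Omega\to\Omega$ be $k$-to-$1$, and let $m_x$ be uniform on $T^{-1}(x)$.

\begin{defi}\label{defi:weak}
The kernel is \emph{weakly contracting} if, for some $\lambda>1$ and all $x,y$, the inverse images of $x$ and $y$ can be arranged in pairs $(x^j,y^j)_{1\le j\le k}$ with
\[d(x^j,y^j)\le d(x,y)\quad\text{for all }j,\qquad d(x^k,y^k)\le d(x,y)/\lambda.\]
If the second inequality holds for every pair, $T$ is \emph{uniformly expanding}. Having fixed such pairings, the \emph{natural coupling} moves at each step from $(x,y)$ to $(x^j,y^j)$, with $j$ chosen uniformly and independently.
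\end{defi}

This asks slightly less than the definition in \cite{K}. It implies that $T$ has a closed graph, hence is continuous.

\begin{lemm}\label{lemm:decay}
If $A$ satisfies \eqref{H1} for the natural coupling, then for some $\kappa\in(0,1)$
\[E_t(x,y):=\int d(x_t,y_t)\,e^{A^t(\bar x)}\dd\Pi^t_{x,y}\le\kappa^t\,d(x,y)\,Z_t(x).\]
\end{lemm}

\begin{proof}
We argue by induction, starting from $E_0=d$. By \eqref{eq:Z}, each term of the sum $Z_{t+1}(x)=\sum_j\frac1ke^{A(x^j)}Z_t(x^j)$ makes up at least the fraction $p=e^{-\osc A}/(kH)$ of the total. Set $\kappa=1-p+p/\lambda$. Conditioning on the first step,
\begin{align*}
E_{t+1}(x,y)=\sum_j\tfrac1ke^{A(x^j)}E_t(x^j,y^j)
&\le\kappa^t\sum_j\tfrac1ke^{A(x^j)}Z_t(x^j)\,d(x^j,y^j)\\
&\le\kappa^{t+1}d(x,y)Z_{t+1}(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:maps}]
By Lemma \ref{lemm:decay} and Jensen's inequality, the left side of \eqref{H2} is at most $\omega(\kappa^td(x,y))Z_t(x)$. For $u\le\diam\Omega$ we have
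\begin{align*}
\omega(\kappa^tu)&\le\kappa^{\alpha t}(1+Ct)^{\lvert\beta\rvert}\omega(u)\lesssim\kappa^{\alpha t/2}\omega(u)&&\text{if }\alpha>0,\\
\omega(\kappa^tu)&\lesssim\min\big(\omega(u),t^{-\beta}\big)&&\text{if }\alpha=0.
\end{align*}
So \eqref{H2} holds with the decay function $\kappa^{\alpha t/2}r$ or $\min(r,t^{-\beta})$, and Theorem \ref{theo:rpf} applies.

Assume again $\rho=1$. The identity $\opL^t(\varphi\cdot g\circ T^t)=g\,\opL^t\varphi$ gives, for bounded Borel $g$,
\[\mu(f\cdot g\circ T^t)=\nu\big(g\,\opL^t(fh)\big).\]
With $f=\one$ this shows that $\mu$ is invariant, and the identity then extends to $g\in L^1(\mu)$. For the correlations we may assume $\mu(f)=0$. Then $\nu(fh)=0$ and $\lVert fh\rVert_\omega\lesssim\Hol(f)$, and we conclude by Theorem \ref{theo:rpf} and $\nu\le H\mu$.
\end{proof}

\section{Application to circle maps and uniformly expanding maps}\label{sec:appl}

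\subsection{A flatness criterion}

Let $\omega$ be $\omega_\alpha$ or $\omega_{(\beta-1)\log}$, and put $\omega^\flat(r)=r\omega'(r)$. This function is increasing on $(0,2\diam\Omega]$, where it is a constant multiple of $\omega_\alpha$ or $\omega_{\beta\log}$ respectively.

\begin{lemm}\label{lemm:flat}
Suppose that for all $x,y$ and each pair $(x^j,y^j)$ with $r=d(x^j,y^j)>0$, there is $w\in(0,1]$ such that
\begin{equation}\label{eq:crit}
d(x,y)\ge(1+w)r\qquad\text{and}\qquad\lvert A(x^j)-A(y^j)\rvert\le Cw\,\omega^\flat(r).
\end{equation}
Then $A$ satisfies \eqref{H1} for the natural coupling.
\end{lemm}

\begin{proof}
We have
\[d_\omega(x,y)-d_\omega(x^j,y^j)\ge\int_r^{(1+w)r}\omega^\flat(u)\frac{\mathrm{d}u}u\ge\frac w2\,\omega^\flat(r)\ge\frac{\lvert A(x^j)-A(y^j)\rvert}{2C}.\]
Along a pair of trajectories the left sides telescope, giving \eqref{H1} with $B=2C$.
\end{proof}

\subsection{Circle maps}

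For each circle map of Theorem \ref{theo:examples} there is a non-decreasing $v:(0,\frac12]\to(0,1]$ such that, at distance at least $s$ from $0$, the map multiplies lengths by at least $1+v(s)$. In case 4 this is the hypothesis. By differentiation, we can take $v(s)=s^q$ for $T_q$ and $v(s)=(1-\log2s)^{-q}$ for $T_{q\log}$. In particular $T$ shortens no arc.

Given $x\ne y$, let $J$ be a shortest arc joining them. Its inverse image consists of $k$ disjoint arcs, and we pair the two endpoints of each. Let $I$ be one of these arcs, $r$ its length, and $m=\max_{z\in I}d(z,0)$. Then $r\le\frac12$ is the distance between the endpoints, and $m\ge r/2$.

The part of $I$ at distance less than $m/2$ from $0$ has length at most $m$. If this part is non-empty, the rest of $I$ has length at least $m/2$. So at least a third of $I$ lies at distance at least $m/2$ from $0$, and
\begin{equation}\label{eq:arc}
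d(x,y)\ge(1+w)r\qquad\text{with}\qquad w=\tfrac13v(m/2)\ge\tfrac13v(r/4).
\end{equation}
Fix a small $s_0>0$ such that $T$ is injective on $[-s_0,s_0]$. At most one of the $k$ arcs lies in this interval, and the others have $w\ge v(s_0/2)/3$. Hence the kernel is weakly contracting.

\subsection{Proof of Theorem \ref{theo:examples}}

In all cases $A\in\C^\omega$. By Theorem \ref{theo:maps} and Lemma \ref{lemm:flat}, it remains to check that $D=\lvert A(x^j)-A(y^j)\rvert$ satisfies $D\lesssim w\,\omega^\flat(r)$. On the circle, $w$ is given by \eqref{eq:arc}.

\emph{Cases 1 and 6.} Here $w\gtrsim r^q$, and respectively $D\lesssim r^\gamma\le r^qr^\alpha$ or $D\lesssim r^q\omega_{\beta\log}(r)$.

\emph{Case 3.} Here $w\gtrsim(\log\frac{r_0}r)^{-q}$, and $D\lesssim(\log\frac{r_0}r)^{-q}r^\alpha$.

\emph{Cases 2 and 4.} Take $s_0$ so small that the local assumption on $A$ holds on $[-s_0,s_0]$. If $m>s_0$, then $w$ is bounded below and $D\lesssim r^\alpha$. If $m\le s_0$, then $D=0$ in case 4. In case 2 we have $\gamma>0$, and the mean value theorem gives
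\[D\lesssim rm^\gamma\lesssim m^{\gamma+1-\alpha}r^\alpha\le m^qr^\alpha\lesssim wr^\alpha.\]

\emph{Case 5.} Take $w=\min(1,\lambda-1)$; then $D\lesssim\omega_{\beta\log}(r)\lesssim w\,\omega^\flat(r)$.

Finally we prove the density claim of case 4. Given $\varphi\in\C^\alpha$ and $\eta>0$, let $u$ be $\varphi-\varphi(0)$ truncated to take values in $[-\eta,\eta]$. Then $\varphi-u\in\C^\alpha$ is constant near $0$, and
\[\lvert u(x)-u(y)\rvert\le\min\big(2\eta,Cd(x,y)^\alpha\big)\lesssim\eta^{1-\gamma/\alpha}d(x,y)^\gamma.\]
So $u\to0$ in $\C^\gamma$ as $\eta\to0$. \qed

\begin{rema}
The limits defining $\nu$ and $h$ do not involve $\omega$. Since $\alpha$ may be decreased in cases 1--4, correlations decay exponentially for H\"older observables of every exponent. In case 5, if $T$ is a $C^1$ map of a manifold and $A=-\log\lvert\det DT\rvert$, the normalized volume is an eigenprobability. It therefore equals $\nu$, and $\mu$ is absolutely continuous with density in $\C^{(\beta-1)\log}$, which is \cite[Corollary F]{K}.
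\end{rema}

\end{document}
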